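# A short proof of Hsiao's theorems on the Szegő and Bergman projections for (0,q)-forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsiao proved that the Szegő and Bergman projections on $(0,q)$-forms are Fourier integral operators with complex phase when the Levi form is non-degenerate. We give a new proof of both theorems, including the leading coefficients. We invert the anticommutator $f\mapsto\Box f+f\Box$, whose leading part is a harmonic oscillator. The Szegő kernel is then a formal ground state, and its phase comes from a non-resonant Taylor recursion. The proof uses no heat equation, almost analytic extension, stationary phase, or composition of Fourier integral operators.

## 1. Introduction

### The theorems

Let $X$ be a compact orientable CR manifold of dimension $2n-1$, $n\ge2$, and put $m=n-1$. Fix a Hermitian metric on $\mathbb CTX$ that is real on real vectors and makes $T^{1,0}$ orthogonal to $T^{0,1}$. Let $\omega_0$ be a real unit one-form annihilating $T^{1,0}\oplus T^{0,1}$. We assume that the Levi form $\frac1{2i}\omega_0([Z,\overline W])$ is non-degenerate.

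Let $\lambda_1,\dots,\lambda_m$ be its eigenvalues, $n_+$ of them positive and $n_-$ negative. Let $U_j$ be an orthonormal eigenbasis and $e_j$ the $(0,1)$-forms dual to $\overline U_j$. In $\Lambda=\bigoplus_q\Lambda^{0,q}$, let $\varpi_\pm(x)$ be the orthogonal projection onto the line spanned by $\bigwedge_{\pm\lambda_j>0}e_j$. Put $\Sigma_\pm=\{(x,\pm t\omega_0(x)):t>0\}$.

The sign $\equiv$ means equality modulo smooth kernels. An *amplitude of order $\mu$* is a symbol of type $(1,0)$ in $t$ with an expansion $a\sim\sum_{j\ge0}a_jt^{\mu-j}$, where the $a_j$ are smooth. For a function of two points, put $\phi^\dagger(x,y)=-\overline{\phi(y,x)}$.

**Theorem A** ([H], Part I, Theorem 1.2). *Let $X$ be connected and $q\in\{n_-,n_+\}$. Suppose that the Kohn Laplacian $\Box_b^{(q)}$ has closed range in $L^2$. Then the orthogonal projection onto its kernel satisfies*
$$\pi^{(q)}(x,y)\equiv\sum_{\pm\,:\ n_\pm=q}\ \int_0^\infty e^{it\phi_\pm(x,y)}s_\pm(x,y,t)\,dt .$$
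*The amplitudes have order $n-1$, with $s_{\pm,0}(x,x)=\frac12\pi^{-n}|\lambda_1\cdots\lambda_m|\,\varpi_\pm$. The phases are smooth on $X\times X$, $\phi_-=-\overline{\phi_+}$, and*
$$\begin{gathered}\phi_\pm=0\ \text{ and }\ d_x\phi_\pm=\pm\omega_0=-d_y\phi_\pm\ \text{ on the diagonal},\\ \phi_\pm^\dagger=\phi_\pm,\qquad \operatorname{Im}\phi_\pm\ge c\operatorname{dist}(x,y)^2\quad(c>0).\end{gathered}\tag{1}$$
*The operator $\pi^{(q)}$ is bounded on every $H^s$, and $\mathrm{WF}'(\pi^{(q)})$ is the union of the diagonals of those $\Sigma_\pm$ with $n_\pm=q$.*

Next let $M$ be a relatively compact open set with smooth boundary $\Gamma$ in a Hermitian manifold of complex dimension $n$. Let $r$ be a defining function, negative on $M$, with $|dr|=1$ on $\Gamma$, and put $\omega_0=i(\partial r-\bar\partial r)$. Assume that the Levi form of $\Gamma$ is non-degenerate. The set $\Gamma_q$ where condition $Z(q)$ fails is the union of the components on which $n_-=q$. Let $\Pi^{(q)}$ be the orthogonal projection onto the kernel of the $\bar\partial$-Neumann Laplacian $\Box^{(q)}$.

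**Theorem B** ([H], Part II, Theorem 1.2). *Suppose that $Z(q-1)$ and $Z(q+1)$ hold on $\Gamma$, or merely that $\Box^{(q)}$ has closed range. Then $\Pi^{(q)}(z,w)$ is smooth on $\overline M\times\overline M$ off the diagonal of $\Gamma_q$. Near that diagonal, modulo kernels smooth up to the boundary,*
$$\Pi^{(q)}(z,w)\equiv\int_0^\infty e^{it\Phi(z,w)}b(z,w,t)\,dt .$$
*The amplitude has order $n$, and $b_0(x,x)=\pi^{-n}|\lambda_1\cdots\lambda_m|\,\varpi_-$ on $\Gamma_q$, where $\varpi_-$ is extended by zero to the forms $\bar\partial r\wedge u$. The phase is smooth up to the boundary, and:*

- *$\Phi=\phi_-$ on $\Gamma_q\times\Gamma_q$, and $\Phi^\dagger=\Phi$;*
- *$\operatorname{Im}\Phi>0$ off the diagonal of $\Gamma_q$;*
- *$d_z\Phi=-\omega_0-i\,dr$ and $d_w\Phi=\omega_0-i\,dr$ on that diagonal;*
- *$\sigma(z,d_z\Phi)$ vanishes to infinite order on $r(z)=0$, where $\sigma$ is the principal symbol of $\Box^{(q)}$.*

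### Previous proofs

For functions in the strictly pseudoconvex case, these results are due to Fefferman [F] (Bergman kernel on the diagonal) and Boutet de Monvel–Sjöstrand [BS]. Beals–Greiner [BG] placed $\pi^{(q)}$ in the Heisenberg calculus, without a phase. Hörmander [Hö3] found the leading Bergman asymptotics for negative definite Levi form.

Hsiao's proof [H] is the only proof of the general theorems that I know. The local versions of Hsiao–Marinescu [HM1, HM2] build on it, and [HM2] includes the closed range form of Theorem B. The direct methods of [BBS, DLM, MM] concern powers of a line bundle.

Hsiao constructs the Menikoff–Sjöstrand heat parametrix [MeS] and controls it as time tends to infinity, using an almost analytic symplectic normal form. He then applies the complex stationary phase and equivalence-of-phases theorems of Melin–Sjöstrand [MS].

### What is new

The statements are known; the proof is new. It replaces the machinery just listed by two arguments. Let $D=\bar\partial_b+\bar\partial_b^*$ and $\mathcal Lf=D^2f+fD^2$.

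1. $\mathcal L$ is invertible on symbols that reverse the parity of forms. The microlocal Szegő projector is $S=1-2(\mathcal L^{-1}D)D$, and $\mathcal LS=0$ (§2).
2. The eikonal equation of $\mathcal L$ has no resonances, so Taylor recursion solves it uniquely (§3). A count of degrees then shows that $S$ has this phase (§4).

Several ingredients are borrowed ideas, proved here in the form needed.

- Inverting first at infinity and then on Schwartz symbols follows Boutet de Monvel [B2].
- The use of neighbouring form degrees is in the spirit of [BeS, H].
- It is classical that the left and right twisted Laplacians add up to a Hermite operator.
- Polynomial multiples of a Gaussian, and their parity, appear in [DLM, MM].
- The recursion for the phase is that of WKB theory at a potential well [HS].
- Lemma 7 adapts an argument of [BG, H], and §6 shortens Hsiao's reduction to the boundary.

### Tools

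We use Darboux's theorem, Borel's lemma, Hermite functions and classical pseudodifferential operators. Section 6 also uses standard facts on boundary problems, which are stated there.

Write $\mathfrak S^\mu$ for Hörmander's symbol class $S^\mu_{1/2,1/2}$. Its operators are microlocal and map $H^s_{\rm comp}$ to $H^{s-\mu}_{\rm loc}$ [CV]. If one of $a,f$ is classical and the other lies in some $\mathfrak S^\mu$, the composition of the properly supported operators has symbol
$$a\#f\sim\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha a\,(-i\partial_x)^\alpha f ,\tag{2}$$
where the term of index $\alpha$ gains $|\alpha|/2$ orders [Hö2, §2].

## 2. The projector as a symbol

In §§2–4, $D$ is any classical first order pseudodifferential operator on $\Lambda$ such that:

- $D$ has the same principal symbol as $\bar\partial_b+\bar\partial_b^*$;
- $D$ is *odd*, that is, it exchanges forms of even and odd degree;
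- $\Box=D^2$ preserves the degree.

The principal symbol $p$ of $\Box$ is a real scalar quadratic form. We fix $\theta=\pm\omega_0$, replace $\lambda_j$ by $\pm\lambda_j$, and drop the sign from $\Sigma_\pm$ and $\varpi_\pm$.

### Coordinates

By Darboux's theorem there are local coordinates $x=(x_0,x')\in U\subset\mathbb R\times\mathbb R^{2m}$ in which
$$\theta=dx_0+\langle Bx',dx'\rangle,$$
with $B$ constant, real, antisymmetric and invertible. The fields $X_j=\partial_{x_j}-(Bx')_j\partial_{x_0}$ span $\ker\theta$, and $[X_j,X_k]=2B_{jk}\partial_{x_0}$. Put
$$\tau=\xi_0,\qquad \zeta=\xi'-\tau Bx'.$$
Then $\zeta_j$ is the symbol of $-iX_j$, and $\Sigma=\{\zeta=0,\ \tau>0\}$.

In a graded orthonormal frame, the symbol of $D$ is $\sum c_j(x)\zeta_j$ plus a classical symbol of order $0$. The $c_j$ are Hermitian, and
$$\Big(\sum c_j\zeta_j\Big)^2=p=A_x(\zeta):=\langle A_x\zeta,\zeta\rangle$$
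with $A_x$ positive definite. Define a positive definite matrix $Q_x$ and an endomorphism $V_x$ of $\Lambda$, both smooth in $x$, by
$$QAQ=B^{T}AB,\qquad V=\operatorname{tr}(AQ)-i\sum B_{jk}c_jc_k .$$

To compute these at one point, change $x'$ linearly so that $U_j=X_{2j-1}-iX_{2j}$ there. Let $e_j$ also denote exterior multiplication, and let $\iota_j$ be its adjoint. Then $c_{2j-1}=i(e_j-\iota_j)$, $c_{2j}=-(e_j+\iota_j)$ and $A=I$. The matrix $B$ is block diagonal with $B_{2j-1,2j}=\lambda_j/2$. Hence, at that point,
$$Q=\bigoplus_j\tfrac12|\lambda_j|I_2,\qquad V=\sum_j\big(|\lambda_j|+\lambda_j(1-2e_j\iota_j)\big),\qquad d\mathrm{vol}=2^{-m}dx.\tag{3}$$
This has two consequences.

- $V\ge0$, and its kernel is the range of $\varpi$.
- The operator $\mathcal E=\langle AQz,\partial_z\rangle$ has positive eigenvalues on the homogeneous polynomials in $z\in\mathbb R^{2m}$ of each positive degree.

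### Symbols

We work in the cone $|\zeta|<\tau$, $\tau>1$, modulo $\mathfrak S^{-\infty}$, with the variables
$$\varepsilon=\tau^{-1/2},\qquad\eta=\varepsilon\zeta .$$
Let $\mathcal A^b$ be the space of matrix functions $f(x,\eta,\varepsilon)$, smooth for $0\le\varepsilon<1$ and $\varepsilon|\eta|<1$, such that
$$|\partial_x^\alpha\partial_\eta^\beta\partial_\varepsilon^\gamma f|\le C_{\alpha\beta\gamma}\langle\eta\rangle^{b+\gamma}$$
locally uniformly in $x$. Put $\mathcal A=\bigcup\mathcal A^b$ and $\mathcal A^{-\infty}=\bigcap\mathcal A^b$.

We have $\mathcal A^b\mathcal A^{b'}\subset\mathcal A^{b+b'}$ and $\varepsilon\mathcal A^{b+1}\subset\mathcal A^b$. A classical symbol of integer order $\mu$ is $\tau^\mu$ times a smooth function of $(x,\zeta/\tau,1/\tau)=(x,\varepsilon\eta,\varepsilon^2)$, so it lies in $\varepsilon^{-2\mu}\mathcal A^0$. By Taylor's formula and Borel's lemma, $\mathcal A^{-\infty}/\mathfrak S^{-\infty}$ is the space of formal power series in $\varepsilon$ with coefficients in $C^\infty(U;\mathscr S(\mathbb R^{2m}))$.

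In the new variables $\partial_{x_0}$ is unchanged, and
$$\partial_{x'}|_\xi=\partial_{x'}+\varepsilon^{-1}B\partial_\eta,\quad \partial_{\xi'}=\varepsilon\partial_\eta,\quad \partial_{\xi_0}=-\tfrac12\varepsilon^2(\varepsilon\partial_\varepsilon+\eta\cdot\partial_\eta)-\varepsilon\langle Bx',\partial_\eta\rangle.\tag{4}$$
So on $\varepsilon^k\mathcal A^b$, a $\xi$-derivative gains a factor $\varepsilon$ and an $x$-derivative loses one. In particular these are symbols of type $(\frac12,\frac12)$.

Let $a$ be classical of order $\mu$ and $f\in\varepsilon^k\mathcal A^b$. The term of index $\alpha$ in $a\#f$ or $f\#a$ lies in $\varepsilon^{k-2\mu+|\alpha|}\mathcal A^b$. The asymptotic sum of the terms with $|\alpha|\ge N$ lies in $\varepsilon^{k-2\mu+N}\mathcal A^b$, because a symbol of very negative order satisfies any prescribed finite number of the defining estimates.

Call a symbol *balanced* if its Laurent series at $\varepsilon=0$ is invariant under $(\eta,\varepsilon)\mapsto(-\eta,-\varepsilon)$. Classical symbols are balanced. By (4), composition with them preserves this property.

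### The anticommutator

For $f\in\varepsilon^k\mathcal A^b$, formulas (2) and (4) give, modulo $\varepsilon^k\mathcal A^{b+1}$,
$$\begin{aligned}D\#f&=\varepsilon^{-1}D_\ell f,& D_\ell f&=\sum c_j\,(\eta-iB\partial_\eta)_jf,\\ f\#D&=\varepsilon^{-1}D_rf,& D_rf&=\sum\big((\eta+iB\partial_\eta)_jf\big)\,c_j.\end{aligned}\tag{5}$$
Put $\mathcal Lf=\Box\#f+f\#\Box$. Applying (5) twice gives
$$\mathcal Lf-\varepsilon^{-2}\mathcal L_0f\in\varepsilon^{k-1}\mathcal A^{b+2},\qquad\mathcal L_0=D_\ell^2+D_r^2.\tag{6}$$
We have $[(\eta\mp iB\partial_\eta)_j,(\eta\mp iB\partial_\eta)_k]=\mp2iB_{jk}$. The mixed terms in $\eta$ and $\partial_\eta$ cancel between the two squares. Therefore
$$\mathcal L_0f=2Hf+Vf+fV,\qquad H=A(\eta)-A(Q\partial_\eta)-\operatorname{tr}(AQ).$$

The operator $H$ is a harmonic oscillator with lowest eigenvalue $0$ and ground state $e^{-\langle Q^{-1}\eta,\eta\rangle/2}$. After inverse Fourier transformation from $\eta$ to $v$, the ground state becomes $h=e^{-\langle Qv,v\rangle/2}$, and
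$$h^{-1}\mathcal L_0(hR)=4\mathcal ER+VR+RV-2A(\partial_v)R.\tag{7}$$

Thus $\mathcal L_0\ge0$ is diagonal in a basis of Hermite functions times matrices. Its kernel is spanned by
$$\Omega=e^{-\langle Q^{-1}\eta,\eta\rangle/2}\,\varpi .$$
Since $\varpi$ is even, $\mathcal L_0$ is invertible on Schwartz functions with values in odd matrices. The inverse is smooth in $x$. Indeed, $\mathcal L_0$ is a smooth family of isomorphisms from level $l+2$ to level $l$ of the Hilbert scale defined by $\eta^\alpha\partial_\eta^\beta f\in L^2$ for $|\alpha|+|\beta|\le l$.

**Lemma 1.**

(a) *If $f\in\varepsilon^k\mathcal A$ and $\mathcal Lf=0$, then $f\in\varepsilon^k\mathcal A^{-\infty}$.*

(b) *On odd symbols, $\mathcal L:\varepsilon^k\mathcal A\to\varepsilon^{k-2}\mathcal A$ is bijective modulo $\mathfrak S^{-\infty}$. Its inverse preserves balanced symbols.*

*Proof.* By (6) and the inclusion $\varepsilon\mathcal A^{b+2}\subset\mathcal A^{b+1}$,
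$$\varepsilon^2\mathcal Lf-(1+2A(\eta))f\in\varepsilon^k\mathcal A^{b+1}\qquad(f\in\varepsilon^k\mathcal A^b).$$
Also $(1+2A(\eta))^{-1}\in\mathcal A^{-2}$. So $\mathcal Lf=0$ improves $f\in\varepsilon^k\mathcal A^b$ to $f\in\varepsilon^k\mathcal A^{b-1}$. This proves (a).

If $u\in\varepsilon^{k-2}\mathcal A^{b+2}$, then $f=\varepsilon^2(1+2A(\eta))^{-1}u$ solves $\mathcal Lf=u$ with an error in $\varepsilon^{k-2}\mathcal A^{b+1}$. Iterate, and sum the corrections with cutoffs $1-\chi(|\eta|/R_j)$, where $\chi\in C_c^\infty$ equals $1$ near $0$ and $R_j\to\infty$ quickly. The remaining error lies in $\varepsilon^{k-2}\mathcal A^{-\infty}$.

Together with (a), this reduces (b) to formal series in $\varepsilon$ with Schwartz coefficients. On these, $\varepsilon^2\mathcal L=\mathcal L_0+O(\varepsilon)$ is inverted uniquely, term by term. Every step preserves balanced symbols. ∎

**Proposition 2.** *There are balanced symbols $F\in\varepsilon\mathcal A$ and $S\in\mathcal A^{-\infty}$ such that*
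$$1=S+F\#D,\qquad S\#D=0,\qquad\mathcal LS=0,\qquad S|_{\varepsilon=0}=2^m\Omega .$$
*The symbol $S$ preserves the form degree and vanishes except in the degree of $\varpi$.*

*Proof.* The symbol of $D$ is odd, balanced and in $\varepsilon^{-1}\mathcal A^1$. Let $F\in\varepsilon\mathcal A$ be the odd solution of $\mathcal LF=2D$.

The operator $\mathcal L$ commutes with composition by $\Box$ on either side. So it annihilates the odd symbol $\Box\#F-F\#\Box$, which therefore vanishes. Hence
$$\Box\#F=F\#\Box=D.$$
For $S=1-F\#D$ this gives $S\#D=0$ and $\Box\#S=0$. Thus $\mathcal LS=0$, and $S\in\mathcal A^{-\infty}$ by Lemma 1(a).

The operator $\mathcal L$ acts separately on each block $\operatorname{Hom}(\Lambda^{0,q'},\Lambda^{0,q})$, and $\mathcal L_0$ is injective on every block except the one containing $\varpi$. So the other blocks of $S$ vanish.

Finally, $S|_{\varepsilon=0}$ lies in $\ker\mathcal L_0$, so it equals $c(x)\Omega$. By (5) it also equals $1-D_r\big((F/\varepsilon)|_{\varepsilon=0}\big)$. The operators $D_\ell$ and $D_r$ are symmetric for $\int\operatorname{tr}(fg^*)\,d\eta$, so $\mathcal L_0\Omega=0$ implies $D_r\Omega=0$. Pairing with $\Omega$ gives $c=\int\operatorname{tr}\Omega\big/\int\operatorname{tr}\Omega^2=2^m$. ∎

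## 3. The phase

A *phase* is a smooth function $\phi$ near the diagonal such that:

- $\phi=0$ and $d_x\phi=\theta=-d_y\phi$ on the diagonal;
- $\operatorname{Im}\phi\ge0$, and on the diagonal its Hessian in $x$ is positive definite on $\ker\theta$.

Taylor's formula then gives $|\phi|\ge c\operatorname{dist}(x,y)^2$ near the diagonal. Here *flat* means vanishing to infinite order on the diagonal. Two phases are *equivalent* if $\phi'=u\phi+\text{flat}$ with $u$ smooth.

The eikonal equation of $\mathcal L$ is
$$p(x,d_x\phi)+p(y,d_y\phi)\in\phi\,C^\infty+\text{flat}.\tag{8}$$
It makes sense for complex $\phi$ because $p$ is a polynomial in $\xi$. It is invariant under equivalence and under $\phi\mapsto\phi^\dagger$.

**Lemma 3.** *Locally, (8) has exactly one solution up to equivalence. It has a global solution satisfying (1).*

*Proof.* On $U\times U$ use the coordinates $(x,z,s)$, where
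$$z=x'-y',\qquad s=x_0-y_0+\langle Bx',z\rangle .$$
The Taylor series of a phase in $(s,z)$ begins with $s$. By the formal implicit function theorem it is a unit times $s+g(x,z)$, for a unique formal series $g=g_2+g_3+\cdots$. Here $g_k$ is homogeneous of degree $k$ in $z$ and smooth in $x$, and $\operatorname{Im}g_2$ is positive definite. By Borel's lemma, such series correspond exactly to equivalence classes of phases.

Applied to $s$ in either variable, $X_j$ gives $-(Bz)_j$. Putting $s=-g$ in (8), we obtain the equivalent equation
$$A_x(\partial_zg-Bz+Xg)+A_y(\partial_zg+Bz)=0,\qquad y=(x_0+\langle Bx',z\rangle+g,\ x'-z).\tag{9}$$
Here $Xg=(X_jg)_j$ is taken at fixed $z$, and $A_y$ is expanded at $x$.

Write $g_2=\frac i2\langle Q'z,z\rangle$ with $\operatorname{Re}Q'>0$. In degree two, (9) says $Q'AQ'=B^TAB$. The matrix $A^{1/2}Q'A^{1/2}$ has its spectrum in the open right half-plane, so it is determined by its square. Thus $Q'=Q$ is the only solution.

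In degree $k\ge3$, equation (9) expresses $4i\mathcal Eg_k$ in terms of $g_2,\dots,g_{k-1}$. Since $\mathcal E$ is invertible in that degree, $g$ exists and is unique.

Glue local solutions by a partition of unity, and replace the result by $\frac12(\phi+\phi^\dagger)$. By uniqueness, both steps stay in the local equivalence classes. Next replace $\phi$ by $\phi+iC\phi^2$. This keeps the symmetry and adds $Cs^2$ to the quadratic part of $\operatorname{Im}\phi$. For large $C$ we get $\operatorname{Im}\phi\ge c\operatorname{dist}^2$ near the diagonal. Finally take $\chi\phi+i(1-\chi)$, where $\chi$ is a symmetric cutoff equal to $1$ near the diagonal. ∎

Let $\phi_+$ be this solution for $\theta=\omega_0$. Then $\phi_-=-\overline{\phi_+}$ is a solution for $\theta=-\omega_0$.

Let $I^\mu(\phi)$ be the space of kernels that are smooth off the diagonal and, near it, are $\equiv\int_1^\infty e^{it\phi}a\,dt$ with an amplitude $a$ of order $\mu$.

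**Lemma 4.** *For integers $\mu\ge-1$, equivalent phases define the same space $I^\mu$. The change of phase preserves $a_0(x,x)$.*

*Proof.* For $k\ge0$,
$$\int_1^\infty e^{it\phi}t^{-1-k}dt=-\frac{(i\phi)^k}{k!}\log(-i\phi)+\text{an entire function of }\phi .$$
So an amplitude of order $-1$ gives a kernel $\equiv G\log(-i\phi)$, where $G$ is smooth with Taylor series $-\sum a_k(i\phi)^k/k!$ on the diagonal. To check the remainders, note that an amplitude of order $-N$ gives a $C^{N-2}$ kernel. Also, $\log(-i\phi)$ times a smooth function vanishing to order $N$ on the diagonal is $C^l$ for $2l<N$.

Choose a complex vector field $Y$ with $Y\phi=1$. Then $Y^k\log(-i\phi)\equiv-i^k\int_1^\infty e^{it\phi}t^{k-1}dt$. Hence $I^\mu(\phi)$ consists locally of the kernels $\equiv R\log(-i\phi)$, with $R$ a differential operator of order at most $\mu+1$. The coefficient $a_0$ is minus the principal symbol of $R$ at $d\phi$.

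If $\phi'$ is equivalent to $\phi$, then $\phi'/\phi$ is smooth, because $|\phi|\ge c\operatorname{dist}^2$. It equals $1$ on the diagonal. So $\log(-i\phi')-\log(-i\phi)$ is smooth near the diagonal, and $d\phi'=d\phi$ on it. ∎

## 4. The kernel of the projector

**Proposition 5.** *Let $R$ be a classical symbol of integer order $\mu\ge0$, with principal part $\sigma_R$. The kernel of $S\#R$ lies in $I^{m+\mu}(\phi)$. With respect to the Riemannian volume, its leading coefficient on the diagonal is*
$$\tfrac12\pi^{-n}|\lambda_1\cdots\lambda_m|\,\varpi\,\sigma_R(x,\theta).$$

Symbols in $\mathcal A^{-\infty}$ have order $-\infty$ off $\Sigma$, so we may cut them off and extend them by zero outside the cone.

*Proof.* Since $\langle x-y,\xi\rangle=\tau s+\langle z,\zeta\rangle$, the kernel of a symbol $f$ with respect to $dy$ is
$$\frac1{2\pi}\int e^{i\tau s}\check f\,d\tau,\qquad \check f(x,z,\tau)=(2\pi)^{-2m}\int e^{i\langle z,\zeta\rangle}f\,d\zeta .$$
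In Steps 1–3 we treat $\check S=\tau^m\sum_j\varepsilon^ju_j(x,v)$, with $v=z/\varepsilon$, as a formal series with Schwartz coefficients.

Under $f\mapsto\check f$, the operations in (2) become
$$\zeta\mapsto-i\partial_z,\quad-i\partial_{x'}\mapsto-i\partial_{x'}-\tau Bz,\quad-i\partial_{\xi'}\mapsto-z,\quad-i\partial_{\xi_0}\mapsto-i\partial_\tau+\langle Bx',z\rangle.\tag{10}$$
Expand classical symbols in powers of $\zeta/\tau$ and $1/\tau$. Then composition on either side with a classical symbol of order $\mu$ is $\tau^\mu$ times a formal sum of products of
$$z_j,\qquad\tau^{-1}\partial_{z_j},\qquad\tau^{-1}\partial_{x_j},\qquad\partial_\tau,\qquad\tau^{-1}.\tag{11}$$
The coefficients are smooth matrix functions of $x$, and there are finitely many products of each length.

Give the monomial $c(x)\tau^lz^\alpha$, $l\in\mathbb Z$, *degree* $l$ and *weight* $l-|\alpha|/2$. The weight is its power of $\tau$ at fixed $v$. Let $\mathcal P$ be the space of formal sums of monomials with finitely many terms above any given weight. Note that $h=e^{i\tau g_2}$. Each operator (11) acts on $h\mathcal P$ and lowers the weight by at least $\frac12$.

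**Step 1: $\check S=e^{i\tau g}a$, with $a\in\mathcal P$ of weight at most $m$.** By Proposition 2,
$$u_0=\pi^{-m}(\det Q)^{1/2}\,h\,\varpi.\tag{12}$$
Suppose that $u_0,\dots,u_{j-1}$ are polynomial multiples of $h$. Then so is $\mathcal L_0u_j$, by the equation $\mathcal LS=0$. Expanding in Hermite functions shows that $u_j$ is one too.

Since $S$ is balanced, $u_j$ has parity $(-1)^j$ in $v$. So only integer powers of $\tau$ occur when we substitute $v=\tau^{1/2}z$, and $\check S\in h\mathcal P$. Finally, all terms of $\tau(g-g_2)$ have negative weight, so $e^{\pm i\tau(g-g_2)}\in\mathcal P$. This proves the claim.

**Step 2: $\mathcal L_g=e^{-i\tau g}\mathcal Le^{i\tau g}$ raises the degree by at most one.** After conjugation by $e^{i\tau g}$, each operator (11) is multiplication by a power series in $z$ without constant term, plus an operator that lowers the degree by one. So a classical symbol of order $\mu$ raises the degree by at most $\mu$.

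Up to a classical symbol of order one, $\Box=\sum A_{jk}\#\zeta_j\#\zeta_k$. By (2) and (10), the top degree parts of these factors act as follows.

| factor | composed on the left | composed on the right |
|---|---|---|
| $\zeta$ | $\tau(\partial_zg-Bz+Xg)$ | $\tau(\partial_zg+Bz)$ |
| $A$ | $A_x$ | $A_y$, with $y$ as in (9) |

Thus the part of $\mathcal L_g$ that raises the degree by two is $\tau^2$ times the left side of (9), which is zero.

**Step 3: $a$ has degree at most $m$.** By (6) and (7), $\mathcal L_g$ also raises the weight by at most one. The part that raises both weight and degree by one is
$$a\mapsto\tau(4\mathcal Ea+Va+aV).$$

Suppose that $a$ has terms of degree greater than $m$. Among them take those of highest weight, and among these take those of highest degree. Their sum is $\tau^lP(x,z)$, with $P\ne0$ homogeneous in $z$. Since $l>m$ and the weight is at most $m$, $P$ has positive degree in $z$.

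Consider the component of $\mathcal L_ga=0$ whose weight and degree exceed those of $\tau^lP$ by one. No other term of $a$ contributes to it, so
$$4\mathcal EP+VP+PV=0 .$$
The three operators acting on $P$ commute. The first has positive eigenvalues and the other two have non-negative eigenvalues. So $P=0$, a contradiction.

**Step 4: summation.** By Steps 2 and 3, the series of $S\#R$ is
$$e^{i\tau g}\sum_{j\ge0}a_j(x,z)\tau^{m+\mu-j},$$
where the $a_j$ are formal power series in $z$, and $a_0(x,0)=u_0(x,0)\sigma_R(x,\theta)$.

Use Borel's lemma to realize $g$ by a smooth function $\tilde g$ and the sum by an amplitude $\tilde a$. Take $\tilde a$ supported where $\tau\ge1$ and $z$ is so small that $\operatorname{Im}\tilde g\ge c|z|^2$. Substitute $z=\varepsilon v$ and $\tau=\varepsilon^{-2}$. The function $\varepsilon^{-2}\tilde g(x,\varepsilon v)$ is smooth up to $\varepsilon=0$. On the support of $\tilde a$, its derivatives grow polynomially in $v$ and its imaginary part is at least $c|v|^2$.

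Hence $\tau^{-m-\mu}e^{i\tau\tilde g}\tilde a$ is a smooth function of $(x,\varepsilon)$ with values in $\mathscr S(\mathbb R^{2m}_v)$, and it has the prescribed Taylor series in $\varepsilon$. The Fourier transform of $e^{i\tau\tilde g}\tilde a$ in $z$ therefore equals $S\#R$ modulo $\mathfrak S^{-\infty}$ in the cone. Outside the cone it has order $-\infty$, because $|\eta|\ge|\zeta|^{1/2}$ when $|\zeta|\ge\tau\ge1$.

So the kernel of $S\#R$ is $\equiv\frac1{2\pi}\int e^{i\tau(s+\tilde g)}\tilde a\,d\tau$. Lemmas 3 and 4 let us replace $s+\tilde g$ by $\phi$. The leading coefficient follows from (12) and (3). ∎

We now restore the signs. Say that an operator $K$ is *supported on $\Sigma_\pm$* if $KR\equiv0\equiv RK$ for every classical $R$ of order $-\infty$ near $\Sigma_\pm$.

**Proposition 6.** *There are operators $S_+,S_-,F$ on $X$, continuous on $C^\infty$ and on $\mathscr D'$, with*
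$$I\equiv S_++S_-+FD,\qquad S_\pm D\equiv0 .\tag{13}$$
*The operator $S_\pm$ preserves the form degree and, on each component of $X$, acts only in degree $n_\pm$. It is bounded on every $H^s$ and supported on $\Sigma_\pm$, and $\mathrm{WF}'(S_\pm)$ is the diagonal of $\Sigma_\pm$. Proposition 5 holds for $S_\pm R$ with the global phase $\phi_\pm$.*

*Proof.* Take a finite partition of unity $\chi_\nu$ subordinate to Darboux charts. For each chart and each sign, let $S_\nu^\pm,F_\nu^\pm$ be the symbols of Proposition 2. Choose a scalar classical symbol $\psi_\nu^\pm$ supported inside the corresponding cone and equal to $\chi_\nu$ near $\Sigma_\pm$ for large $\tau$. All operators below are cut off inside their charts.

The operator $I-\sum_{\nu,\pm}\operatorname{Op}(\psi_\nu^\pm)$ has order $-\infty$ near $\Sigma_+\cup\Sigma_-$, and $D$ is elliptic elsewhere. So this operator is $\equiv F_0D$ for some classical $F_0$. Put
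$$S_\pm=\sum_\nu\operatorname{Op}(\chi_\nu S_\nu^\pm),\qquad F=F_0+\sum_{\nu,\pm}\operatorname{Op}(\psi_\nu^\pm\#F_\nu^\pm).$$
Since $\psi_\nu^\pm\#S_\nu^\pm=\chi_\nu S_\nu^\pm$, Proposition 2 gives (13). Proposition 5 applies to each summand of $S_\pm$.

The symbols $S_\nu^\pm$ lie in $\mathfrak S^0$ and have order $-\infty$ off $\Sigma_\pm$. This gives the Sobolev bounds and the support property, and it shows that $\mathrm{WF}'(S_\pm)$ is contained in the diagonal of $\Sigma_\pm$. That set has a single ray over each point $(x,x)$. Off the diagonal the kernel is $m!\,s_{\pm,0}(-i\phi_\pm)^{-m-1}+O(|\phi_\pm|^{-m})$, which is unbounded near every $(x,x)$. So equality holds. ∎

## 5. Proof of Theorem A

The next lemma serves for both theorems. Let $W$ be a positive, invertible, elliptic classical operator on a bundle over $X$. Let $\mathcal H$ be the Sobolev space obtained by completing $C^\infty$ for $[f|g]=(Wf|g)$. Write $K^\dagger=W^{-1}K^*W$ for the corresponding adjoint.

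**Lemma 7.** *Let $\kappa$ be an orthogonal projection in $\mathcal H$. Let $T$ be a classical pseudodifferential operator with $T\kappa=0$ and*
$$\|(1-\kappa)f\|_{\mathcal H}\le C\|Tf\|_{L^2}\qquad(f\in C^\infty).\tag{14}$$
*Let $S$ and $G$ be continuous on $C^\infty$ and on $\mathscr D'$, with $I\equiv S+GT$ and $TS^\dagger\equiv0$. Then $\kappa\equiv S$.*

*Proof.* We may replace $S$ by $I-GT$. Then $S\kappa=\kappa$, so $\kappa S^\dagger=\kappa$. For smooth $f$ and $g$ it follows that
$$[(SS^\dagger-\kappa)f\,|\,g]=[(1-\kappa)S^\dagger f\,|\,(1-\kappa)S^\dagger g].$$
By (14) and $TS^\dagger\equiv0$, the right side is $O(\|f\|_{H^{-N}}\|g\|_{H^{-N}})$ for every $N$. Hence
$$\kappa\equiv SS^\dagger=S^\dagger-GTS^\dagger\equiv S^\dagger.$$
Take adjoints. ∎

Apply Proposition 6 to $D=\bar\partial_b+\bar\partial_b^*$, and put $S=S_++S_-$. Multiplying (13) on the right by $D$ gives $D\equiv F\Box_b$. Therefore
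$$I\equiv S+F^2\Box_b,\qquad\Box_bS^*=(S\Box_b)^*\equiv0 .$$
Take the blocks of degree $q$, and apply Lemma 7 with $W=I$, $T=\Box_b^{(q)}$ and $\kappa=\pi^{(q)}$. The closed range hypothesis gives (14). So $\pi^{(q)}\equiv S$ in degree $q$, and Theorem A follows from Lemma 3 and Proposition 6. ∎

## 6. Proof of Theorem B

### Standard facts

Under $Z(q\pm1)$, Kohn's theorem [FK] says that $\Box^{(q\pm1)}$ have closed range. Then the operators $\bar\partial$ into and out of degree $q$ have closed range, and so does $\Box^{(q)}$ [Hö1, §1.1]. Thus either hypothesis of Theorem B gives
$$\|(1-\Pi^{(q)})u\|\le C(\|\bar\partial u\|+\|\bar\partial^*u\|),\qquad u\in\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*.\tag{15}$$

Let $\vartheta$ be the formal adjoint of $\bar\partial$, let $\Delta=\bar\partial\vartheta+\vartheta\bar\partial$, and let $\gamma$ denote boundary values. Green's formula is
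$$(\bar\partial u|u')_M=(u|\vartheta u')_M+(\bar\partial r\wedge\gamma u\,|\,\gamma u')_\Gamma .$$
The null space $\mathcal N$ of the Dirichlet problem for $\Delta$ is a finite dimensional subspace of $C^\infty(\overline M)$. By Green's formula its elements are annihilated by $\bar\partial$ and $\vartheta$, and they are orthogonal to $\bar\partial C^\infty(\overline M)+\vartheta C^\infty(\overline M)$.

Let $\Pi_0$ be the orthogonal projection onto $\mathcal N$. Let $P$ be the Poisson operator of $\Delta+\Pi_0$, so that $\Delta Pf=0$, $Pf\perp\mathcal N$ and $\gamma Pf=f$. We use the following facts about the Dirichlet problem (see [B1] and [G, Chapters 10–11]).

- $P$ is injective on $\mathscr D'(\Gamma)$. It maps $H^{-1/2}(\Gamma)$ isomorphically onto $\{u\in L^2:\Delta u=0,\ u\perp\mathcal N\}$.
- $P$ and $P^*$ are continuous between $C^\infty(\Gamma)$ and $C^\infty(\overline M)$. Moreover $u-P\gamma u=\mathcal G(\Delta+\Pi_0)u$, with $\mathcal G$ continuous on $C^\infty(\overline M)$.
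- $\gamma\partial_rP$ and $P^*P$ are classical pseudodifferential operators, with scalar principal symbols $|\xi|$ and $(2|\xi|)^{-1}$. Here $\partial_r$ is the outward unit normal.

### Reduction to the boundary

Put $\mathbf d=\gamma\bar\partial P$ and $\mathbf d'=\gamma\vartheta P$. The operators $\bar\partial$ and $\vartheta$ commute with $\Delta$ and have ranges orthogonal to $\mathcal N$. Hence
$$\bar\partial P=P\mathbf d,\qquad\vartheta P=P\mathbf d',\qquad\mathbf d'^2=0,\qquad\mathbf d\mathbf d'+\mathbf d'\mathbf d=0 .$$

Let $\nu=\sqrt2\,\bar\partial r$. Call a form along $\Gamma$ *tangential* if it is orthogonal to all $\nu\wedge u$. The tangential forms are the sections of $\Lambda$ over $X=\Gamma$. If $f$ is smooth and tangential, then $Pf\in\operatorname{Dom}\bar\partial^*$. Therefore $\vartheta Pf\in\ker\bar\partial^*$, and $\mathbf d'f$ is tangential.

Define operators $\delta,d_0,\alpha,\beta,W$ on tangential forms by
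$$\delta f=\mathbf d'f,\quad\ \mathbf df=d_0f+\nu\wedge\alpha f,\quad\ \beta f=(\mathbf d'(\nu\wedge f))_{\tan},\quad\ Wf=(P^*Pf)_{\tan}.$$
The principal symbols of $\mathbf d$ and $\mathbf d'$ at $\xi$ are those of $\bar\partial$ and $\vartheta$ at $\xi-i|\xi|\,dr$. The $(0,1)$-part of $\omega_0$ is $-i\bar\partial r$. It follows that $d_0$ and $\delta$ have the principal symbols of $\bar\partial_b$ and $\bar\partial_b^*$, and that
$$\sqrt2\,\sigma_\alpha=(\xi|\omega_0)+|\xi|,\qquad\sqrt2\,\sigma_\beta=(\xi|\omega_0)-|\xi| .$$
So $\alpha$ is elliptic near $\Sigma_+$, and $\beta$ is elliptic near $\Sigma_-$.

Use the inner product $[f|g]=(Wf|g)=(Pf|Pg)_M$ on tangential forms. Since $[f|\delta g]=(P\mathbf df|Pg)_M$, we have
$$\delta^\dagger=d_0+\rho\alpha,\qquad\rho f=W^{-1}(P^*P(\nu\wedge f))_{\tan}.\tag{16}$$
The operator $\rho$ has order $-1$, because the principal symbol of $P^*P$ is scalar. The tangential part of $\mathbf d\mathbf d'+\mathbf d'\mathbf d=0$ reads $d_0\delta+\delta d_0+\beta\alpha=0$. Thus
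$$\delta\delta^\dagger+d_0\delta=(\delta\rho-\beta)\alpha .\tag{17}$$

Since $\delta^2=0$, the operator $D=\delta+\delta^\dagger$ satisfies the hypotheses of §2. Let $S$ be the degree $q$ block of the operator $S_-$ of Proposition 6. It vanishes on the components of $\Gamma$ outside $\Gamma_q$. Its phase is the $\phi_-$ of Theorem A, because (8) involves only $p$.

Every element of $\ker\Box^{(q)}$ orthogonal to $\mathcal N$ is $Pf$ for some $f\in H^{-1/2}$ with $\mathbf df=\mathbf d'f=0$. For smooth $u$, Green's formula extends by continuity and gives
$$0=(\bar\partial u|Pf)_M=(P^*u|\mathbf d'f)_\Gamma+(\bar\partial r\wedge\gamma u|f)_\Gamma .$$
So $f$ is tangential. Let $\mathcal H$ be the space of tangential $q$-forms in $H^{-1/2}$, and let $\kappa$ be the orthogonal projection onto the closed subspace of these $f$. Since $P$ is an isometry on $\mathcal H$, and $\mathcal N$ consists of harmonic forms,
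$$\Pi^{(q)}u=\Pi_0u+P\kappa W^{-1}(P^*u)_{\tan}.\tag{18}$$

We check the hypotheses of Lemma 7 for $T=(\mathbf d,\mathbf d')$.

1. We have $T\kappa=0$, and (14) follows from (15) with $u=Pf$.
2. By (16), $D$ factors through $T$. Modulo smoothing operators so does $S_+$, since it is supported on $\Sigma_+$, where $\alpha$ is elliptic. Thus (13) gives $I\equiv S+GT$ in degree $q$.
3. From $S_-D\equiv0$ we get $DS^\dagger\equiv0$. Separating degrees gives $\delta S^\dagger\equiv0$ and $\delta^\dagger S^\dagger\equiv0$. By (17), $(\delta\rho-\beta)\alpha S^\dagger\equiv0$. The first factor is elliptic near $\Sigma_-$, where $S^\dagger$ is supported, so $\alpha S^\dagger\equiv0$. Then $d_0S^\dagger\equiv0$ by (16). Hence $TS^\dagger\equiv0$.

Lemma 7 gives $\kappa\equiv S$. The principal symbol of $W^{-1}$ at $-\omega_0$ is $2$. So by Proposition 6, the operator $Kf=\kappa W^{-1}f_{\tan}$ has kernel
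$$K(x,y)\equiv\int_1^\infty e^{it\phi_-}a\,dt,\qquad a_0(x,x)=\pi^{-n}|\lambda_1\cdots\lambda_m|\,\varpi_-\quad(x\in\Gamma_q).\tag{19}$$
Here $a$ has order $n$ and is supported as close to the diagonal of $\Gamma_q$ as we wish. By (18), it remains to compute the kernel of $PKP^*$.

### Extension of the phase

Use collar coordinates $z=(x,r)$ and $w=(y,r')$, with $\partial_r$ normal to $\Gamma$, and work near the diagonal of $\Gamma_q$. On $r=0$, the equation $\sigma(z,d_z\Phi)=0$ is quadratic in $\partial_r\Phi$. It has a simple root near $-i$ whenever $d_x\Phi$ is near $-\omega_0$. With this root, the equation determines the Taylor series of $\Phi$ in $r$ from $\Phi|_{r=0}$. The same holds in $w$, again with the root near $-i$.

Using Borel's lemma, extend $\phi_-$ in this way first in $w$ and then in $z$. The result $\Phi_1$ satisfies $\sigma(z,d_z\Phi_1)=O(r^\infty)$. The function $e=\sigma(w,d_w\Phi_1)$ is $O(r'^\infty)$ on $r=0$. Put
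$$Y=\sum_j\frac{\partial\sigma}{\partial\xi_j}(z,d_z\Phi_1)\,\partial_{z_j}.$$
Differentiating the $z$-equation in $w$ gives $Y(d_w\Phi_1)=O(r^\infty)$, and hence $Ye=O(r^\infty)$. The coefficient of $\partial_r$ in $Y$ is nonzero. So $e$ vanishes to infinite order on the corner $r=r'=0$.

Thus $\Phi_1$ and $\Phi_1^\dagger$ both solve both equations to infinite order on the corner, with the same data and the same roots. Their Taylor series on the corner therefore agree.

The Taylor coefficients in $r$ of $\Phi_1-\Phi_1^\dagger$ are consequently $O(r'^\infty)$. Let $u$ be a Borel sum of this series, which is also $O(r'^\infty)$. Then $\Phi_2=\Phi_1^\dagger+u$ agrees to infinite order with $\Phi_1$ on $r=0$ and with $\Phi_1^\dagger$ on $r'=0$. So does $\Phi_2^\dagger$. Put $\Phi=\frac12(\Phi_2+\Phi_2^\dagger)$.

Then $\Phi^\dagger=\Phi$, and $\Phi$ restricts to $\phi_-$. It solves the $z$-equation up to $O(r^\infty)$ and the $w$-equation up to $O(r'^\infty)$. On the diagonal of $\Gamma_q$ we have $\partial_r\Phi=\partial_{r'}\Phi=-i$. So for $r,r'\le0$, near that diagonal,
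$$\operatorname{Im}\Phi\ge c\big(\operatorname{dist}(x,y)^2+|r|+|r'|\big).\tag{20}$$
This gives all the stated properties of $\Phi$.

### Extension of the amplitude

Define $Y$ now with $\Phi$ in place of $\Phi_1$. For a smooth matrix function $C$,
$$e^{-it\Phi}\Delta_z\,e^{it\Phi}=t^2\sigma(z,d_z\Phi)+t(-iY+C)+\Delta_z .$$
Given an amplitude of order $n$ on $r=0$, the transport equations
$$(-iY+C)b_j=-\Delta_zb_{j-1},\qquad b_{-1}=0,$$
determine the Taylor series of each $b_j$ in $r$. Borel's lemma gives an amplitude $b$ with these series, the given boundary value and small support.

Put $u_t=e^{it\Phi}b$. By (20), $|r|^N|e^{it\Phi}|=O(t^{-N})$. Hence $\Delta_zu_t=O(t^{-\infty})$ with all derivatives. Also $\Pi_0u_t=O(t^{-\infty})$, by integration by parts in $x$, since $d_x\Phi\ne0$. The identity $u-P\gamma u=\mathcal G(\Delta+\Pi_0)u$ now gives
$$u_t=P\gamma u_t+O(t^{-\infty})$$
in $C^\infty(\overline M)$, smoothly in the other variable. The same construction works in $w$, with the conjugate operators $\overline\Delta$ and $\overline P$.

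Extend the amplitude $a$ of (19) in this way, first in $w$ and then in $z$. We obtain an amplitude $b$ of order $n$, equal to $a$ on $\Gamma\times\Gamma$, with
$$(P\otimes\overline P)(e^{it\phi_-}a)=e^{it\Phi}b+O(t^{-\infty})\quad\text{in }C^\infty(\overline M\times\overline M).$$
The kernel of $PKP^*$ is $(P\otimes\overline P)K$, and the integral (19) converges in $\mathscr D'(\Gamma\times\Gamma)$. Integrating in $t$ and using (18), we get
$$\Pi^{(q)}(z,w)-\int_0^\infty e^{it\Phi}b\,dt\in C^\infty(\overline M\times\overline M).$$
By (20), the integral is smooth off the diagonal of $\Gamma_q$. Its leading coefficient on that diagonal is given by (19). This proves Theorem B. ∎
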